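\documentclass[11pt,a4paper]{amsart}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{MainTheorem}{Main Theorem}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\lhom}{\mathcal{H}\mathit{om}}
\newcommand{\lext}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
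\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}

\title[Rational components of the moduli space of rank 2 sheaves]
{Many rational components of the moduli space of rank 2 sheaves on the projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every irreducible component of the moduli space of stable rank 2 reflexive sheaves on $\PP$ gives rise, by elementary transformations along points and local complete intersection curves, to irreducible components of the Gieseker--Maruyama moduli scheme. No assumption is made on its smoothness or dimension, and the curves may be nonreduced. As an application, we prove that for large $n$ the moduli scheme of semistable rank 2 sheaves with Chern classes $(0,n,0)$, or $(-1,n,0)$ with $n$ even, has at least $2^{n^2/300}$ rational irreducible components, and at least $n^{n/12}$ components that are both rational and generically reduced. The lower bound of Almeida, Jardim and Tikhomirov is quadratic in $n$. Estimates of the same order hold whenever $c_3\le(1-\varepsilon)n^2$.
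\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Maruyama \cite{Ma}, semistable sheaves with given Chern classes on a polarized projective variety have a projective moduli scheme. On a threefold this scheme is usually reducible. Already for rank 2 sheaves on $\PP$, two basic questions are far from settled: how to construct its irreducible components, and how many of them are rational.

We work over $\CC$. For $e\in\{-1,0\}$, let $\cM(e,n,m)$ be the moduli scheme of semistable rank 2 sheaves on $\PP$ with Chern classes $(c_1,c_2,c_3)=(e,n,m)$, and let $\cR(e,n,m)$ be its open subscheme of stable reflexive sheaves. If $\cM(e,n,m)$ is nonempty, then $m\equiv en\pmod 2$ and $m\le n^2$; see \cite{H80}, and \cite{AJO} for the exact range. We call a component rational if the underlying reduced variety is rational.

For locally free sheaves, Ein \cite{Ein} proved that the number of components is unbounded as $n$ grows, and Kytmanov, A.~Tikhomirov and S.~Tikhomirov \cite{KTT} showed that many of Ein's components are rational. For reflexive sheaves, rational moduli spaces with $m$ close to $n^2$ go back to Hartshorne \cite{H80} and Chang \cite{Ch}.

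A nonreflexive torsion free sheaf $E$ is studied through the quotient $Q_E:=E^{\vee\vee}/E$. As in \cite{AJT,JMT}, we say that $E$ has
\begin{itemize}
\item \emph{0-dimensional singularities} when $Q_E$ has finite length;
\item \emph{1-dimensional singularities} when $Q_E$ is pure of dimension 1;
\item \emph{mixed singularities} in the remaining case.
\end{itemize}
Components whose generic sheaf is of one of the first two types were constructed by Jardim, Markushevich and Tikhomirov \cite{JMT}, and the first ones of the third type by Ivanov and Tikhomirov \cite{IT}.

Our starting point is the work of Almeida, Jardim and Tikhomirov \cite[Main Theorem 1]{AJT}. They take a nonsingular component of $\cR(e,n,m)$ of the expected dimension $8n-3+2e$, and obtain new components by elementary transformations along points, or along a line and points. They also treat an explicit list of nonsingular components that need not have the expected dimension \cite[Theorem 13]{AJT}. Ivanov \cite{Iv} replaced the line by a smooth rational or complete intersection curve, for certain reflexive sheaves $F$ with $\Ext^2(F,F)=0$, and Lavrov \cite{La} used Mumford's curves to obtain a nonreduced component. More recently, transformations along finite length quotients have been used to describe $\cM(-1,n,n^2-2)$ in \cite{AJO} and $\cM(-1,1,m)$ in \cite{ABJR}.

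Our first goal is to remove the hypotheses on the reflexive component and to allow arbitrary local complete intersection (lci) curves. Curves may be reducible, nonreduced, disconnected or empty. We denote by $\Hilb$ the Hilbert scheme of $\PP$.

\begin{MainTheorem}\label{main1}
Let $R$ be any irreducible component of $\cR(e,n,m)$, and let $H$ be any irreducible component of $\Hilb$. Suppose that there exist $[F]\in R$, an lci curve $[C]\in H$ of degree $d$ disjoint from $\Sing(F)$, and an epimorphism from $F$ onto a line bundle $L$ on $C$ such that
\begin{equation}\label{star}
\HH^1\big(C,L^{2}(-e-4)\big)=0 .
\end{equation}
Then for every $s\ge0$ there is an irreducible component
\[
X\subset\cM\big(e,\ n+d,\ m+(4+e)d-2\chi(L)-2s\big)
\]
of dimension $\dim R+\dim H+\chi(L^2(-e))+4s$ with the following properties. For its generic sheaf $E$, the sheaf $E^{\vee\vee}$ is generic in $R$, and $Q_E$ is the direct sum of a line bundle on a generic curve of $H$ and the structure sheaf of $s$ points. The component $X$ is generically reduced if and only if both $R$ and $H$ are.

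In particular, every component $R$ gives rise to:
\begin{itemize}
\item[(i)] for each $s\ge1$, a component of $\cM(e,n,m-2s)$ of dimension $\dim R+4s$, whose generic sheaf has 0-dimensional singularities;
\item[(ii)] for each $r\ge 2+e$ and $s\ge0$, a component of $\cM(e,n+1,m+2+e-2r-2s)$ of dimension $\dim R+2r+5-e+4s$, whose generic sheaf has $Q_E\simeq\cO_l(r)\oplus\cO_S$ for a line $l$ and a set $S$ of $s$ points.
\end{itemize}
\end{MainTheorem}

Items (i) and (ii) contain \cite[Main Theorem 1]{AJT}, and the bound $r\ge2+e$ is sharp (Remark \ref{sharp}). For smooth curves and $e=0$, condition \eqref{star} is Serre dual to one of the conditions imposed in \cite{Iv}, following \cite{JMT}. Those papers, like \cite{AJT}, compare $\dim\Ext^1(E,E)$ with the dimension of a family. We compare the deformation functors themselves, which is why obstructions do no harm.

Our second goal is to count rational components. By \cite[Main Theorem 2]{AJT}, if $n$ is large and $en$ is even, then $\cM(e,n,0)$ has at least one rational, generically reduced component with 0-dimensional singularities, at least one with 1-dimensional singularities, and roughly $n^2/2$ or more with mixed singularities. We know of no better bounds in the literature.

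\begin{MainTheorem}\label{main2}
Let $0<\varepsilon\le1$, and let $n$ be sufficiently large in terms of $\varepsilon$. For every $e\in\{-1,0\}$ and every integer $m\le(1-\varepsilon)n^2$ with $m\equiv en\pmod2$, the scheme $\cM(e,n,m)$ contains:
\begin{itemize}
\item[(i)] at least $2^{\varepsilon^2n^2/300}$ rational irreducible components whose generic sheaf has 1-dimensional singularities, and at least that many whose generic sheaf has mixed singularities;
\item[(ii)] at least $n^{\varepsilon n/12}$ rational, generically reduced irreducible components of each of these two types;
\item[(iii)] at least $2^{\sqrt{\varepsilon n}/2}$ rational, generically reduced irreducible components whose generic sheaf has 0-dimensional singularities.
\end{itemize}
\end{MainTheorem}

For $m=0$ one may take $\varepsilon=1$. Some gap between $m$ and $n^2$ is necessary, since $\cM(-1,n,n^2-2)$ is irreducible for $n\ge4$ \cite{AJO}. We do not assert that the components in (i) are generically reduced, and we prove no upper bounds.

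The proof of (i) uses Main Theorem \ref{main1} for nonreduced curves. Take $k$ lines from each ruling of a smooth quadric, with multiplicity 3 in one ruling and 5 in the other. Near each of the $k^2$ intersection points, the curve can be made to lie either on a smooth surface or on a surface with an ordinary double point. We show that, when the multiple structures are sufficiently negative, all these $k^2$ choices persist under deformation, and that each of the $2^{k^2}$ resulting families is rational. The curves are built by the method of Ferrand \cite{Fe} and B\u anic\u a--Forster \cite{BF}. That multiple lines of very negative genus fill out components of the Hilbert scheme is known from the work of Nollet \cite{No} and Nollet--Schlesinger \cite{NS} in degrees 3 and 4.

\medskip

Section \ref{prelim} contains the comparison of deformation functors, and Main Theorem \ref{main1} is deduced from it in Section \ref{elementary}. In Section \ref{reflexive} we produce rational components of reflexive sheaves with large third Chern class. The multiple curves are constructed in Section \ref{curves}, and their deformations are determined in Section \ref{hilbert}. Main Theorem \ref{main2} is proved in Section \ref{rational}.

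\section{Preliminary computations}\label{prelim}

Let $F$ be a stable rank 2 reflexive sheaf with $c_1(F)=e$. Let $C$ be an lci curve of degree $d$ and $S$ a set of $s$ points, such that $C$, $S$ and $\Sing(F)$ are pairwise disjoint. Consider an exact sequence
\begin{equation}\label{fundamental}
0\to E\to F\to Q\to0,\qquad Q=L\oplus\cO_S,
\end{equation}
where $L$ is a line bundle on $C$. Then $E^{\vee\vee}=F$ and $Q_E=Q$, and $E$ is $\mu$-stable because $F$ is. By Riemann--Roch,
\begin{equation}\label{chern}
c_1(E)=e,\qquad c_2(E)=c_2(F)+d,\qquad c_3(E)=c_3(F)+(4+e)d-2\chi(L)-2s .
\end{equation}
Note also that the kernel of $F|_C\to L$ is $L^{-1}(e)$.

Let $\Lambda$ be a local Artinian $\CC$-algebra with residue field $\CC$. A \emph{deformation of $F\to Q$} over $\Lambda$ is an epimorphism $F_\Lambda\to Q_\Lambda$ of $\Lambda$-flat coherent sheaves on $\PP_\Lambda$ which reduces to $F\to Q$. Its kernel is a flat deformation of $E$. By Nakayama's lemma $Q_\Lambda$ is locally cyclic, so it is a line bundle on a flat deformation of the subscheme $C\sqcup S$.

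\begin{Proposition}\label{functors}
Assume \eqref{star}. For every $\Lambda$, taking the kernel is a bijection from isomorphism classes of deformations of $F\to Q$ to isomorphism classes of deformations of $E$.
\end{Proposition}

\begin{proof}
Put $Z=C\sqcup S$, and let $j$ be the inclusion of $\PP\smallsetminus Z$ in $\PP$. A deformation $F_\Lambda$ of $F$ is locally free near $Z$, and $Z$ has codimension at least 2, so $F_\Lambda=j_*j^*F_\Lambda$. Hence a deformation of $F\to Q$ is recovered from its kernel $E_\Lambda$ by
\[
F_\Lambda=j_*j^*E_\Lambda,\qquad Q_\Lambda=F_\Lambda/E_\Lambda .
\]
This proves injectivity.

Now let $E_\Lambda$ be any deformation of $E$, and define $F_\Lambda:=j_*j^*E_\Lambda$. It suffices to show that $F_\Lambda$ is a flat deformation of $F$. Indeed, the natural map $E_\Lambda\to F_\Lambda$ then reduces to the injection $E\to F$, so it is injective with flat cokernel.

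We use induction on the length of $\Lambda$. Let $\eta\ne0$ be an element of the maximal ideal $\mathfrak m$ with $\eta\mathfrak m=0$, and put $\Lambda'=\Lambda/(\eta)$. Applying $j_*j^*$ to $0\to E\xrightarrow{\eta}E_\Lambda\to E_{\Lambda'}\to0$, we obtain an exact sequence
\begin{equation}\label{delta}
0\to F\xrightarrow{\ \eta\ }F_\Lambda\to F_{\Lambda'}\xrightarrow{\ \delta\ }R^1j_*j^*F=\cH^2_Z(F).
\end{equation}
The map $\delta$ vanishes on $E_{\Lambda'}$, whose local sections lift to $E_\Lambda$, and its target is annihilated by $\mathfrak m$. Therefore $\delta$ factors through $Q_{\Lambda'}/\mathfrak mQ_{\Lambda'}=Q$. The sheaf $\cH^2_Z(F)$ vanishes near $S$, and
\[
\lhom\big(\cO_C,\cH^2_C(\cO_{\PP})\big)=\lext^2(\cO_C,\cO_{\PP})=\omega_C(4).
\]
Thus $\delta$ is a global section of $L^{-1}\otimes F|_C\otimes\omega_C(4)$. We claim that it lies in the subbundle $L^{-1}\otimes L^{-1}(e)\otimes\omega_C(4)$.

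The claim is local on $C$. By flatness, $Q_{\Lambda'}$ is locally isomorphic to $\cO_{\PP_{\Lambda'}}/(u,v)$, where $u,v$ lift a pair of equations of $C$. Choose a basis $f_1,f_2$ of $F_{\Lambda'}$ whose images in $Q_{\Lambda'}$ are $1$ and $0$. Then
\[
g_1=vf_1,\qquad g_2=-uf_1,\qquad g_3=f_2
\]
generate $E_{\Lambda'}$, and $ug_1+vg_2=0$. Lift $u,v$ to functions on $\PP_\Lambda$ and the $g_i$ to sections of $E_\Lambda$, keeping the same letters. Then $ug_1+vg_2=\eta(\alpha g_1+\beta g_2+\gamma g_3)$ for some functions $\alpha,\beta,\gamma$. After replacing $u$ by $u-\eta\alpha$ and $v$ by $v-\eta\beta$, we have
\[
ug_1+vg_2=\eta\gamma g_3 .
\]
The sections $g_1/v$ and $-g_2/u$ lift $f_1$ over the open sets $\{v\neq0\}$ and $\{u\ne0\}$, which cover the complement of $C$. Their difference is $\eta\gamma g_3/(uv)$. Hence $\delta(f_1)$ is, up to sign, the \v Cech class of $\gamma f_2/(uv)$. Since $f_2$ generates the kernel of $F|_C\to L$, the claim follows.

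By Serre duality and \eqref{star}, $\HH^0(L^{-2}\otimes\omega_C(4+e))=0$. So $\delta=0$. The sequence \eqref{delta} now shows that $F_\Lambda$ is coherent, that $F_\Lambda/\eta F_\Lambda=F_{\Lambda'}$, and that $(\eta)\otimes_\Lambda F_\Lambda=F$ injects into $F_\Lambda$. By the local criterion of flatness, $F_\Lambda$ is a flat deformation of $F$.
\end{proof}

\section{Components obtained by elementary transformations}\label{elementary}

Fix $e,n,m,d,s$ and an integer $\chi$. Let $\Sym^s_0(\PP)$ be the smooth variety of sets of $s$ distinct points, and let
\[
\mathcal U\subset\cR(e,n,m)\times\Hilb\times\Sym^s_0(\PP)
\]
be the open subscheme of triples $([F],C,S)$ such that $C$ is an lci curve of degree $d$ and $C$, $S$, $\Sing(F)$ are pairwise disjoint.

A universal sheaf exists \'etale locally on $\cR(e,n,m)$. Since stable sheaves have only scalar automorphisms, the projectivizations of these sheaves glue, away from the singular points, to a $\mathbb P^1$-fibration. Invertible quotients of $F|_{C\sqcup S}$ are the same as sections of this fibration over $C\sqcup S$, so they are parametrized by a scheme over $\mathcal U$. Let $\cP$ be its open subscheme on which $\chi(L)=\chi$ and \eqref{star} holds. Taking kernels as in \eqref{fundamental}, we get morphisms
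\[
\mathcal U\xleftarrow{\ \pi\ }\cP\xrightarrow{\ \Psi\ }\cM\big(e,\ n+d,\ m+(4+e)d-2\chi-2s\big).
\]

\begin{Theorem}\label{structure}
The morphism $\pi$ is smooth of relative dimension $\chi(L^2(-e))+s$, and $\Psi$ is an open immersion.
\end{Theorem}

\begin{proof}
Along the section over $C$, the relative tangent bundle of the $\mathbb P^1$-fibration is $\lhom(L^{-1}(e),L)=L^2(-e)$. Multiplication by a general quartic form embeds $L^2(-e-4)$ in $L^2(-e)$ with cokernel of finite length. So \eqref{star} gives $\HH^1(L^2(-e))=0$. The deformations of the section are therefore unobstructed, and the first statement follows.

The morphism $\Psi$ is injective on closed points, because $E$ determines $E^{\vee\vee}\to Q_E$. At a stable point, the completed local ring of the moduli scheme pro-represents the deformation functor of the sheaf \cite[Theorem 4.5.1]{HL}. Consequently, the completed local ring of $\cP$ pro-represents the deformation functor of $F\to Q$. By Proposition \ref{functors}, $\Psi$ is \'etale. Being also injective, it is an open immersion.
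\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Take $\chi=\chi(L)$. The image of $\pi$ is open and, by hypothesis, meets $R\times H\times\Sym^s_0(\PP)$. So some irreducible component of $\cP$ dominates this product. The closure $X$ of its image under $\Psi$ is an irreducible component of the moduli scheme. The dimension formula and the criterion for generic reducedness follow from the smoothness of $\pi$.

For (i), take $C=\emptyset$. For (ii), take for $H$ the Grassmannian $G(2,4)$ of lines. By the Grauert--M\"ulich theorem, $F|_l\simeq\cO_l\oplus\cO_l(e)$ for a general line $l$, so $\cO_l(r)$ is a quotient of $F$ for all $r\ge0$. Condition \eqref{star} reads $2r-e-4\ge-1$, that is, $r\ge2+e$.
\end{proof}

\begin{Remark}\label{sharp}
Suppose that $\dim R=8n-3+2e$ and $e\le r\le1+e$. The kernels of epimorphisms $F\to\cO_l(r)$, with $[F]\in R$ and $l$ general, form a family of dimension $8n+2+e+2r$. This is less than $8(n+1)-3+2e$, which is a lower bound for the dimension of every component \cite[Corollary 2]{AJT}. Hence Main Theorem \ref{main1}(ii) is false for $r<2+e$.
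\end{Remark}

\section{A series of rational components of reflexive sheaves}\label{reflexive}

We call a component \emph{generically fine} if a dense open subset of its reduced scheme carries a universal sheaf. Let $b=(b_1,\dots,b_p)$, $p\ge1$, be a sequence of integers with $b_1\ge2$ and $b_{i+1}\ge b_i+2$. Consider the reflexive sheaves $F$ having a resolution
\begin{equation}\label{resolution}
0\to P_1=\bigoplus_{i=1}^p\cO_{\PP}(-b_i)\longrightarrow P_0=\cO_{\PP}^{\oplus2}\oplus\bigoplus_{i=1}^p\cO_{\PP}(1-b_i)\to F\to0 .
\end{equation}

\begin{Proposition}\label{tower}
The normalized twists of these sheaves form a nonempty, nonsingular, irreducible open subset $\cS(b)$ of $\cR(e,n,m)$, where $e\equiv p\pmod 2$ and
\begin{equation}\label{towerchern}
n=\sum b_i+\left\lfloor\frac{(p-1)^2}{4}\right\rfloor,\qquad
m=\sum b_i^2+(p-1)\sum b_i+\binom p3 .
\end{equation}
Its closure is a rational, generically fine component. Different sequences $b$ give different components.
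\end{Proposition}

\begin{proof}
The block $P_1\to\bigoplus\cO_{\PP}(1-b_i)$ of any map $P_1\to P_0$ is triangular, with linear forms on the diagonal. Let $F'$ be the cokernel obtained by deleting the last row and column, so that $F'=\cO_{\PP}^{\oplus2}$ if $p=1$. Then $F(b_p)$ is the quotient of the globally generated rank 3 sheaf $F'(b_p)\oplus\cO_{\PP}(1)$ by a section. By induction, the cokernel of a general map $P_1\to P_0$ is locally free of rank 2 outside a finite set. It has homological dimension at most 1, so it is reflexive.

Every reflexive $F$ in \eqref{resolution} is stable, since $c_1(F)=p>0$ and $\HH^0(F(-1))=0$. Its Chern polynomial is $\prod(1+h+b_ih^2+b_i^2h^3)$, which gives \eqref{towerchern} after twisting. The resolution is minimal, so $F$ determines $b$.

We have $\Ext^1(P_1,P_1)=\Ext^1(P_0,F)=0$. Hence the Kodaira--Spencer map
\[
\Hom(P_1,P_0)\to\Hom(P_1,F)\to\Ext^1(F,F)
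\]
is surjective. A morphism from a nonsingular variety which is surjective on Zariski tangent spaces is smooth, and its target is nonsingular along its image. Thus $\cS(b)$ is open, nonsingular and irreducible.

A general $F$ is an extension
\[
0\to F'\to F\to\cO_\Pi(1-b_p)\to0
\]
for a plane $\Pi$. Conversely, every such extension has a resolution \eqref{resolution}, because $\HH^1(F'(a))=0$ for all $a$. The subsheaf $F'$ is the image of $\HH^0(F(b_p-2))\otimes\cO_{\PP}(2-b_p)\to F$. So $F$ determines $F'$, $\Pi$, and the extension class in
\[
\Ext^1(\cO_\Pi(1-b_p),F')\simeq\HH^0(F'(b_p))/\HH^0(F'(b_p-1))
\]
up to scalars and automorphisms of $F'$. The dimension of this space depends only on $b$.

For $p=1$ it follows that $\cS(b)$ is birational to the Grassmann bundle of pencils of plane curves of degree $b_1$. A local frame of the tautological bundle gives a universal sheaf. For $p>1$ the sheaf $F'$ is stable, hence simple. By induction, $\cS(b)$ is then birational to the projectivization of a vector bundle over a dense open subset of $\cS(b_1,\dots,b_{p-1})\times(\PP)^\vee$, and the universal extension is a universal sheaf.
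\end{proof}

The extensions above are instances of Hartshorne's reduction step \cite[Section 9]{H80}. The following two members of the series, for $n\ge6$, are already used in \cite{AJT}:
\begin{equation}\label{bases}
\cS(n)\subset\cR(-1,n,n^2),\qquad \cS(2,n-2)\subset\cR(0,n,n^2-3n+8).
\end{equation}

\section{Description of families of multiple curves}\label{curves}

Fix $k\ge3$. A \emph{grid} consists of pairwise disjoint lines $A_1,\dots,A_k$ and pairwise disjoint lines $B_1,\dots,B_k$, such that each $A_i$ meets each $B_j$ in a point $p_{ij}$. Put
\[
A=\bigcup A_i,\qquad B=\bigcup B_j,\qquad \Gamma=A\cup B .
\]
The lines $A_1,A_2,A_3$ lie on a unique quadric, which is smooth and contains $\Gamma$. Each $B_j$ is determined by its point on $A_1$, and each remaining $A_i$ by its point on $B_1$. So grids are parametrized by a nonsingular irreducible rational variety $\mathcal G$.

Fix a subset $\tau\subset\{1,\dots,k\}^2$. We call the node $p_{ij}$ \emph{marked} if $(i,j)\in\tau$.

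\begin{Definition}
A \emph{$\tau$-curve} on a grid is a subscheme $D\subset\PP$ with support $\Gamma$ which, near each point $p\in\Gamma$, is the divisor $3A+5B$ on an analytic germ of surface $Y\subset\PP$. Here $Y$ is required to have an ordinary double point at $p$ if $p$ is a marked node, and to be smooth otherwise.
\end{Definition}

The local class group of an ordinary double point is $\mathbb Z/2$, and every smooth curve through the point represents the nonzero class. So in all cases $\Gamma$, $2A$ and $2B$ are Cartier divisors on $Y$. Let $f$ be an equation of $Y$. Let $\xi$, $g_A$, $g_B$ be functions cutting out these three divisors, with $\xi^2\equiv g_Ag_B$ modulo $f$. Then
\begin{equation}\label{local}
\cI_\Gamma=(f,\xi),\qquad \cI_D=(f,\xi^3g_B).
\end{equation}
In particular $D$ is an lci curve, and its embedding dimension is 3 exactly at the marked nodes. The local intersection number of $A$ and $B$ on $Y$ is $1$ at an unmarked node and $1/2$ at a marked one. Hence $g_B|_A$ and $g_A|_B$ vanish to order 2 at an unmarked node, and to order 1 at a marked one.

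By \eqref{local}, the sheaf $N:=\cI_\Gamma/(\cI_D+\cI_\Gamma^2)$ is a line bundle on $\Gamma$, locally generated by $\xi$. There is an exact sequence
\begin{equation}\label{conormal}
0\to K\to\cI_\Gamma/\cI_\Gamma^2\xrightarrow{\ \varphi\ }N\to0,
\end{equation}
where the line bundle $K$ is locally generated by $f$. For a line $l$ of the grid, let $\nu_l=\deg N|_l$, and let $w_l$ be the number of marked nodes on $l$. Restriction of a sheaf to a subscheme always means tensor product with its structure sheaf.

\begin{Lemma}\label{numerics}
For a $\tau$-curve $D$ and a line $l$ of its grid, the following hold.
\begin{itemize}
\item[(i)] $\deg\omega_D|_l=-2-2\nu_l+3k-w_l$ if $l\subset A$.
\item[(ii)] $\deg\omega_D|_l=-2-4\nu_l-k+w_l$ if $l\subset B$.
\item[(iii)] $\chi(\Omega_D|_l(a))=2a+k+\nu_l$ for every integer $a$.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $\det(\cI_\Gamma/\cI_\Gamma^2)=\omega_\Gamma^{-1}(-4)$ and $\deg\omega_\Gamma|_l=k-2$. So $\deg K|_l=-2-k-\nu_l$.

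The map of rank 2 bundles $\cI_D|_l\to\cI_\Gamma|_l$ has image $K|_l$, and its kernel $M_l$ is locally generated by $\xi^3g_B$. Let $\mu\in\{3,5\}$ be the multiplicity of $l$. Away from the nodes $\cI_D=(f,\xi^\mu)$, and the inclusion $\cI_\Gamma^\mu\subset\cI_D$ identifies $N^\mu|_l$ with $M_l$. Near a node, the generator $\xi^3g_B$ of $M_l$ corresponds to $g_B\cdot\xi^3$ if $l\subset A$, and to $g_A^{-1}\cdot\xi^5$ if $l\subset B$. Therefore
\[
\deg M_l=3\nu_l-(2k-w_l)\quad(l\subset A),\qquad
\deg M_l=5\nu_l+(2k-w_l)\quad(l\subset B).
\]
Adjunction gives $\deg\omega_D|_l=-4-\deg K|_l-\deg M_l$, which proves (i) and (ii).

The sheaf $\Omega_D|_l$ is the cokernel of $\cI_D|_l\to\Omega_{\PP}|_l$. This map factors through a map $K|_l\to\Omega_{\PP}|_l$, which is nonzero and hence injective. This proves (iii).
\end{proof}

Let $\cD_\tau$ be the set of pairs consisting of a grid and a $\tau$-curve on it with $\nu_l=2k$ for every line $l$.

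\begin{Proposition}\label{family}
The set $\cD_\tau$ is the set of closed points of a nonempty irreducible rational variety, over which these curves form a flat family. For $D\in\cD_\tau$, the nilradical of $\cO_D$ has a filtration by ideals with quotients
\begin{equation}\label{pieces}
N,\qquad N^2,\qquad N^3|_B,\qquad N^3|_B\otimes J,
\end{equation}
where $J$ is the twist of $N|_B$ by the sum of the unmarked nodes. In particular,
\[
\chi(\cO_D)=24k^2+8k-|\tau| .
\]
\end{Proposition}

\begin{proof}
We build $D$ in three steps, $\Gamma\subset D_2\subset D_3\subset D$. The following observation is used repeatedly. If $V$ is a vector bundle on $\Gamma$, its subsheaf of sections vanishing at all nodes is $\bigoplus_lV|_l(-k)$. So if $\HH^1(V|_l(-k))=0$ for all $l$, then $\HH^1(V)=0$, and sections of $V$ take arbitrary values at the nodes.

\smallskip
\noindent\emph{Step 1: the double structure.}
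Line bundles $N$ of degree $2k$ on each line are obtained from $\cO_\Gamma(2k)$ by changing the gluings at the nodes. Pairs $(\Gamma,N)$ are thus parametrized by $\mathcal G\times(\CC^*)^{(k-1)^2}$, which carries a universal line bundle.

Near a node $p$ choose coordinates with $A=\{x=y=0\}$ and $B=\{x=z=0\}$, so that $\cI_\Gamma=(x,yz)$. The class of $yz$ spans the kernel of $\cI_\Gamma|_p\to\Omega_{\PP}|_p$. We consider epimorphisms $\varphi$ as in \eqref{conormal}, up to scalars, such that $\varphi(p)$ kills this class exactly when $p$ is marked. Equivalently, a function $f$ generating $K=\ker\varphi$ defines a surface singular at $p$ exactly when $p$ is marked.

Let $V=\lhom(\cI_\Gamma/\cI_\Gamma^2,N)$. The normal bundle of $l$ embeds in the restriction to $l$ of that of $\Gamma$, so $V|_l$ contains $\cO_l(2k+1)^{\oplus2}$ with finite colength. Hence $V|_l(-k)$ is globally generated and has no $\HH^1$. It follows that the linear conditions at the marked nodes are independent. Since $V$ has rank 2, a general section satisfying them vanishes nowhere, and it does not kill $yz$ at any unmarked node. So the choices of $\varphi$ form a nonempty open subset of the projectivization of a vector bundle. Put
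\[
\cI_{D_2}=\ker(\cI_\Gamma\to N).
\]
Locally $\cI_\Gamma=(f,\xi)$ and $\cI_{D_2}=(f,\xi^2)$.

Near a node, $\cI_B|_B$ has basis $x,z$, and its subsheaf $\cI_\Gamma|_B$ has basis $x,yz$. So $\varphi|_B$ extends uniquely to an epimorphism $\cI_B|_B\to J$. The kernel of $\cI_B\to J$ is the ideal of a Cohen--Macaulay double structure $W\subset D_2$ on $B$.

\smallskip
\noindent\emph{Step 2: the triple structure.}
The bundle $\cI_{D_2}|_\Gamma$ has local basis $f,\xi^2$. The image of $\cI_\Gamma^2$ in it is a subbundle isomorphic to $N^2$, with quotient $K$. The line bundle $K^{-1}\otimes N^2$ has degree $7k+2$ on each line. So retractions $\cI_{D_2}|_\Gamma\to N^2$ exist, and they form an affine space of constant dimension under $\HH^0(K^{-1}\otimes N^2)$. Choose one, and put
\[
\cI_{D_3}=\ker(\cI_{D_2}\to N^2).
\]
If the retraction sends $f$ to $\gamma\xi^2$, we replace $f$ by $f-\gamma\xi^2$. Then $\cI_{D_3}=(f,\xi^3)$.

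At a marked node we may take $\xi=x$. The quadratic part of $f$ is then
\[
\alpha_0yz+x(\alpha_1x+\alpha_2y+\alpha_3z),\qquad\alpha_0\ne0,
\]
which is nondegenerate for all but one value of $\alpha_1$. The values of $\gamma$ at the nodes can be varied freely. We restrict to the nonempty open set of retractions for which $f$ has a nondegenerate quadratic part at every marked node.

\smallskip
\noindent\emph{Step 3: the curve $D$.}
The bundle $\cI_{D_3}|_W$ has local basis $f,\xi^3$. Since $\cI_\Gamma^2\subset\cI_W$, the image $M$ of $\cI_\Gamma^3$ in it is the line subbundle generated by $\xi^3$. Local retractions $\cI_{D_3}|_W\to M$ form a torsor under a line bundle on $W$ whose restriction to $B$ is $(K^{-1}\otimes N^3)|_B$. Both this restriction and its tensor product with $J$ have positive degree on each line. So the line bundle has no $\HH^1$, and the global retractions form an affine space of constant dimension. Choose one, and put
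\[
\cI_D=\ker(\cI_{D_3}\to M).
\]
After subtracting a multiple of $\xi^3$ from $f$, we have $\cI_D=(f)+\xi^3\cI_W$. The surface $Y=\{f=0\}$ has the singularities required in the definition, and $W$ is the divisor $2B$ on it. So $D\in\cD_\tau$.

\smallskip
Conversely, let $D\in\cD_\tau$. By \eqref{local}, the ideals
\[
\cI_{D_2}=\cI_D+\cI_\Gamma^2=(f,\xi^2),\qquad \cI_{D_3}=\cI_D+\cI_\Gamma^3=(f,\xi^3),\qquad \cI_W=(f,g_B)
\]
exhibit $D$ as the result of exactly one sequence of choices.

Each step replaces the parameter space by an open subset of a Zariski locally trivial bundle of projective or affine spaces over it. Each new ideal is the kernel of an epimorphism onto a flat sheaf. This proves the first assertion, and \eqref{pieces} is clear from the construction. Finally, $\chi(\cO_\Gamma)=2k-k^2$, and the four sheaves in \eqref{pieces} have Euler characteristics
\[
3k^2+2k,\qquad 7k^2+2k,\qquad 6k^2+k,\qquad 9k^2+k-|\tau| . \qedhere
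\]
\end{proof}

\section{Irreducible components of the Hilbert scheme}\label{hilbert}

The morphism $\cD_\tau\to\Hilb$ forgets only the numbering of the lines, so it has finite fibres.

\begin{Theorem}\label{open}
The image of $\cD_\tau$ in $\Hilb$ is open. In particular, $\Hilb$ has dimension $\dim\cD_\tau$ at every point of this image.
\end{Theorem}

\begin{proof}
The image is constructible. So it suffices to take a flat family $\mathbf D\subset\PP\times T$ over a smooth pointed curve $(T,0)$, with $D_0\in\cD_\tau$, and to show that $D_t$ lies in the image for $t$ near $0$.

After shrinking $T$, all fibres are lci curves and $\omega_{\mathbf D/T}$ is a line bundle. After a finite base change, each irreducible component $\mathbf Z$ of $\mathbf D$, taken with its reduced structure, has integral fibres $Z_t$ for $t\ne0$. Let $\mu(\mathbf Z)$ be its multiplicity in $\mathbf D$. Each $Z_0$ is connected by Zariski's connectedness theorem, and
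\begin{equation}\label{cycles}
\sum_{\mathbf Z}\mu(\mathbf Z)\,[Z_0]=3\sum_i[A_i]+5\sum_j[B_j].
\end{equation}
The degree of $\omega_{D_t}$ on $Z_t$ equals the degree of $\omega_{D_0}$ on the cycle $[Z_0]$. By Lemma \ref{numerics},
\begin{equation}\label{negative}
\deg\omega_{D_0}|_{A_i}\le-2-k,\qquad \deg\omega_{D_0}|_{B_j}\le-2-8k .
\end{equation}
In Steps 1 and 2, $t$ is a general point of $T$.

\smallskip
\noindent\emph{Step 1: no component has multiplicity 1.}
Suppose $\mu(\mathbf Z)=1$, and let $\widetilde Z$ be the normalization of $Z_t$. The finite morphism $\widetilde Z\to D_t$ is an isomorphism at the generic point of $Z_t$. Its trace map therefore gives a nonzero map from $\omega_{\widetilde Z}$ to the pullback of $\omega_{D_t}$. Hence $\deg\omega_{D_t}|_{Z_t}\ge-2$, contradicting \eqref{negative}.

\smallskip
\noindent\emph{Step 2: no component has multiplicity 2.}
Suppose $\mu(\mathbf Z)=2$. By Step 1 and \eqref{cycles}, the cycle $[Z_0]$ contains no $A_i$, and it contains each $B_j$ at most once. Being connected, it is a single line $B_j$. So $\mathbf Z$ is a family of lines.

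Let $W_t\subset D_t$ be the Cohen--Macaulay double line which agrees with $D_t$ at the generic point of $Z_t$. The ideal of $Z_t$ in $W_t$ is $\cO_{Z_t}(\beta)$ for some integer $\beta$. We have $\deg\omega_{W_t}|_{Z_t}=-2-\beta$, and an exact sequence
\[
0\to\cO_{Z_t}(\beta)\to\Omega_{W_t}|_{Z_t}\to\cO_{Z_t}(-2)\to0 .
\]
So $\Omega_{D_t}|_{Z_t}$ has a quotient with Hilbert polynomial $2a+\beta$. The Hilbert polynomial of the fibres of $\Omega_{\mathbf D/T}|_{\mathbf Z}$ is upper semicontinuous, and at $t=0$ it equals $2a+3k$ by Lemma \ref{numerics}(iii). Hence $\beta\le3k$.

The trace map $\omega_{W_t}\to\omega_{D_t}$ is an isomorphism at the generic point of $Z_t$. It follows that
\[
\deg\omega_{D_0}|_{B_j}=\deg\omega_{D_t}|_{Z_t}\ge-2-\beta\ge-2-3k,
\]
again contradicting \eqref{negative}.

\smallskip
\noindent\emph{Step 3: the support remains a grid.}
All multiplicities are now at least 3. By \eqref{cycles}, each line of $\Gamma$ occurs in exactly one cycle $[Z_0]$, with coefficient one, and $\mu(\mathbf Z)$ equals the multiplicity of that line. Lines of equal multiplicity are disjoint and $Z_0$ is connected, so $[Z_0]$ is a single line. Thus the components of $\mathbf D$ are families of lines $\mathbf A_i$ and $\mathbf B_j$, of multiplicities 3 and 5.

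Lines that are disjoint at $t=0$ stay disjoint nearby. The local ring of $\mathbf D$ at $(p_{ij},0)$ is Cohen--Macaulay of dimension 2, so its punctured spectrum is connected \cite{H62}. Hence $\mathbf A_i\cap\mathbf B_j$ has dimension 1 at that point. Since $A_i\cap B_j$ is a single point, this intersection dominates $T$. So the support of $D_t$ is a grid.

\smallskip
\noindent\emph{Step 4: the marked nodes persist.}
Let $p\in\Gamma$. Near $(p,0)$ the ideal of $\mathbf D$ is generated by lifts $\mathbf f$ and $\mathbf g$ of the functions $f$ and $\xi^3g_B$ in \eqref{local}. Put $\mathbf Y=\{\mathbf f=0\}$. Then $D_t$ is a Cartier divisor on the fibre $Y_t$. If $p$ is not a marked node, $Y_t$ is smooth near $p$ for small $t$.

Let $p=p_{ij}$ be marked. By Step 3 there are local coordinates $x,y,z,t$ with
\[
\mathbf A_i=\{x=y=0\},\qquad\mathbf B_j=\{x=z=0\}.
\]
Hence $\mathbf f=x\,u+yz\,v$ for some functions $u,v$. As $Y_0$ has an ordinary double point, $u$ vanishes at the origin and $v$ is a unit. The threefold germ $\mathbf Y$ is a hypersurface whose singular locus has dimension at most 1, so it is normal. On $\mathbf Y$ we have
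\[
\operatorname{div}(x)=\mathbf A_i+\mathbf B_j,\qquad\operatorname{div}(\mathbf g)=3\mathbf A_i+5\mathbf B_j .
\]
So $\mathbf g/x^3$ is a regular function on $\mathbf Y$ whose zero set is $\mathbf B_j$.

The germ $\{y=u=0\}$ is contained in $\mathbf Y$ and has dimension at least 2. Since $\mathbf B_j$ is the zero set of one function, the two meet in dimension at least 1. Their intersection is contained in the $t$-axis, so $u$ vanishes on that axis. Therefore $\mathbf f\in(x,y,z)^2$, and $Y_t$ is singular at the node of the grid. Nondegeneracy of the quadratic part at $t=0$ implies that, for small $t$, this is an ordinary double point and the only singular point of $Y_t$ near $p$.

\smallskip
By compactness of $\Gamma$, the curve $D_t$ is a $\tau$-curve for all $t$ in a disc about $0$. The degrees of $\omega_{D_t}$ on its lines and the numbers $w_l$ do not depend on $t$. So Lemma \ref{numerics} gives $\nu_l=2k$ for every line, and $D_t\in\cD_\tau$.
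\end{proof}

To obtain generically reduced components we use double lines. For $\nu\ge1$, let $\cW_\nu$ be the variety of curves $W$ with $\cI_W=\ker(\cI_l\twoheadrightarrow\cO_l(\nu))$ for some line $l$. It is open in the projectivization of a vector bundle over $G(2,4)$, and is rational of dimension $2\nu+7$. The next fact is well known (compare \cite{No}); we include the short proof.

\begin{Lemma}\label{double}
At every $W\in\cW_\nu$, the scheme $\Hilb$ is nonsingular of dimension $2\nu+7$.
\end{Lemma}

\begin{proof}
The curve $W$ is locally given by $x=y^2=0$. Let $\mathcal N$ be its normal bundle, so that $\chi(\mathcal N)=8$. The cokernel of $T_{\PP}|_W\to\mathcal N$ is $\cO_l(-2\nu)$, which has no sections. The image $\mathcal N'$ has no $\HH^1$, because $T_{\PP}|_W$ is an extension of $T_{\PP}|_l$ by $T_{\PP}|_l(\nu)$. Hence
\[
h^0(\mathcal N)=\chi(\mathcal N')=8-(1-2\nu)=\dim\cW_\nu . \qedhere
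\]
\end{proof}

\section{Large collections of rational moduli components}\label{rational}

Consider a finite, possibly empty, product of varieties of the form $G(2,4)$, $\cW_\nu$ and $\cD_\tau$. Let $\mathcal C$ be its open subset on which the corresponding curves are pairwise disjoint, and denote their union by $C$. The variety $\mathcal C$ is irreducible and rational, and the lines of $C$ are numbered. Near a disjoint union the Hilbert scheme is \'etale locally a product. So by Theorem \ref{open} and Lemma \ref{double},
\begin{equation}\label{localdim}
\dim_{[C]}\Hilb=\dim\mathcal C\qquad\text{for all }C\in\mathcal C,
\end{equation}
and $\Hilb$ is nonsingular at $[C]$ if no factor $\cD_\tau$ occurs.

Each line $l$ of $C$ has a multiplicity $\mu_l\in\{1,2,3,5\}$ and an invariant $\nu_l$. The latter is $\nu$ for a curve of $\cW_\nu$ and $2k$ for a curve of $\cD_\tau$; we put $\nu_l=0$ for a reduced line. Let $v_l$ be the number of nodes of $C_{\rm red}$ on $l$, so that $v_l=0$ or $v_l=k\ge3$. Fix integers
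\[
r_l\ge\max(2,v_l).
\]

\begin{Lemma}\label{sections}
Let $\mathbb K\supset\CC$ be a field and $C\in\mathcal C(\mathbb K)$. Let $V$ be a rank 2 bundle on $C$ with determinant $\cO_C(e)$ such that $V|_l\simeq\cO_l\oplus\cO_l(e)$ for every line $l$ of $C$. The invertible quotients $L$ of $V$ with $\deg L|_l=r_l$ for all $l$ satisfy \eqref{star}, and they are parametrized by a nonempty, geometrically irreducible, $\mathbb K$-rational variety.
\end{Lemma}

\begin{proof}
The sheaf $\cO_C$ has a filtration by ideals whose quotients $\mathcal J$ are line bundles on reduced unions of lines, of nonnegative degree on each line; see \eqref{pieces}. We have $2r_l-e-4-v_l\ge-1$. By the observation at the start of the proof of Proposition \ref{family},
\begin{equation}\label{vanishing}
\HH^1(L^2(-e-4)\otimes\mathcal J)=\HH^1(L^2(-e)\otimes\mathcal J)=0
\end{equation}
for every such $\mathcal J$. This implies \eqref{star}.

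We regard quotients as sections of $\mathbb P(V)\to C$, and construct them first over $C_{\rm red}$. The values at the nodes are parametrized by a product of projective lines. On a line $l$, a quotient is a nowhere vanishing section of $\cO_l(r_l)\oplus\cO_l(r_l-e)$, up to scalars. Since $r_l\ge v_l$, sections of this bundle take arbitrary values at the nodes, and those vanishing at the nodes generate it elsewhere. So prescribing the quotient at the nodes imposes $v_l$ independent linear conditions, and the general solution vanishes nowhere. Thus the sections over $C_{\rm red}$ form a nonempty open subset of a fibre product of projectivized vector bundles over a product of projective lines.

Next we extend along the filtration, one square-zero ideal $\mathcal J$ at a time. By \eqref{vanishing} there is no obstruction, and the extensions form an affine space of constant dimension under $\HH^0(L^2(-e)\otimes\mathcal J)$. Each step is therefore an affine bundle, and the lemma follows.
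\end{proof}

\begin{Theorem}\label{assembly}
Suppose that the triples $(\mu_l,\nu_l,r_l)$ are pairwise distinct. Let $R$ be a generically fine component of $\cR(e,n',m')$, and let $s\ge0$. Consider the sheaves $E$ in \eqref{fundamental} with $([F],C)$ general in $R\times\mathcal C$ and $\deg L|_l=r_l$ for all $l$. They are dense in an irreducible component of the moduli scheme, which is birational to the product of $R$ and a projective space. If $R$ is generically reduced and no factor $\cD_\tau$ occurs, this component is generically reduced.
\end{Theorem}

\begin{proof}
The group $\mathrm{PGL}_4$ acts on $\mathcal C$, so each numbered line of a general $C$ is a general line. Hence there is a dense open subset $U\subset R_{\rm red}\times\mathcal C$ over which the following hold: a universal sheaf exists, $[F]$ lies in no component other than $R$, the curve $C$ avoids $\Sing(F)$, and $F|_l\simeq\cO_l\oplus\cO_l(e)$ for all its lines.

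Let $\mathcal Y\to U$ parametrize the sets $S$ together with the quotients $F\to L\oplus\cO_S$. This morphism is smooth. Its fibres are open in the product of the variety of Lemma \ref{sections} and the $s$-th symmetric power of the fourfold $\mathbb P(F|_{\PP\smallsetminus\Sing(F)})$. Over the function field of $U$ this fourfold is birational to $\mathbb P^4$, and the symmetric powers of a projective space are rational \cite{Mt}. So $\mathcal Y$ is irreducible, and birational to the product of $R$ and a projective space.

The triples $(\mu_l,\nu_l,r_l)$ recover the numbering of the lines from the pair $(C,L)$. Hence the natural morphism $\mathcal Y\to\cP$ is injective. By \eqref{localdim} and Theorem \ref{structure}, the dimension of $\cP$ at each point of the image is $\dim\mathcal Y$. The closure of the image is thus an irreducible component of $\cP$, and it is birational to $\mathcal Y$ since the characteristic is zero. All the assertions now follow from Theorem \ref{structure}.
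\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
For items (i) and (ii) we take $C=C'\sqcup l_0$, where $l_0$ is a reduced line and $C'$ is specified below. Let $d=\deg C$ and $n'=n-d$. Let $R\subset\cR(e,n',m')$ be the closure of the family in \eqref{bases} with first Chern class $e$, so that $m'\ge(n')^2-3n'$. We take $s=0$ for 1-dimensional singularities and $s=1$ for mixed singularities. By \eqref{chern}, $c_3(E)=m$ exactly when $r_0=\deg L|_{l_0}$ satisfies
\begin{equation}\label{r0}
2r_0=m'+(4+e)d-2\chi(L|_{C'})-2-2s-m .
\end{equation}
The right side is even, since $m'\equiv en'$ and $m\equiv en$ modulo 2. So Theorem \ref{assembly} gives a rational component of $\cM(e,n,m)$ as soon as \eqref{r0} yields $r_0\ge2$.

\smallskip
\noindent\textbf{Item (i).}
Let $k=\lfloor\varepsilon n/17\rfloor$ and $C'\in\cD_\tau$. Put $r_{A_i}=k+i$ and $r_{B_j}=k+j$. By Proposition \ref{family},
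\[
\chi(L|_{C'})=\chi(\cO_{C'})+8\sum_{i=1}^k(k+i)\le36k^2+12k .
\]
Here $d=8k+1$, so \eqref{r0} gives
\begin{align*}
2r_0&\ge(n-8k)^2-72k^2-(1-\varepsilon)n^2-O(n)\\
&=\varepsilon n^2-16nk-8k^2-O(n)\ \ge\ \tfrac{9}{289}\varepsilon n^2-O(n).
\end{align*}
For large $n$ we therefore obtain a rational component for every subset $\tau$.

The generic sheaf $E$ of this component determines $\tau$. Indeed, $Q_E$ determines $C'$ and $L$. The line $A_i$ is the triple line on which $L$ has degree $k+i$, and $B_j$ is the quintuple line on which it has degree $k+j$. Finally, $(i,j)\in\tau$ if and only if $C'$ has embedding dimension 3 at $A_i\cap B_j$. So we have $2^{k^2}$ distinct components, and $k^2\ge\varepsilon^2n^2/300$ for large $n$.

\smallskip
\noindent\textbf{Item (ii).}
Let $q=\lfloor\varepsilon n/11\rfloor$, and choose a set of $q$ distinct pairs $(\nu,r)\in\{2,\dots,n\}^2$. Let $C'$ consist of one double line from $\cW_\nu$ for each chosen pair, with $L$ of degree $r$ on its support. Each double line contributes $2r+\nu+2\le3n+2$ to $\chi(L|_{C'})$, and $d=2q+1$. So
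\[
2r_0\ge(n-2q)^2-6qn-(1-\varepsilon)n^2-O(n)\ge\tfrac1{11}\varepsilon n^2-O(n).
\]
For large $n$, Theorem \ref{assembly} gives a rational, generically reduced component, whose generic sheaf determines the chosen set of pairs. The number of such sets is
\[
\binom{(n-1)^2}{q}\ge\left(\frac{(n-1)^2}{q}\right)^{q}\ge n^q\ge n^{\varepsilon n/12}.
\]

\smallskip
\noindent\textbf{Item (iii).}
Let $q$ be the largest integer with $q\le\sqrt{\varepsilon n}/3$ and $q+1\equiv e\pmod2$. Choose any $q$ elements $b_1<\dots<b_q$ of $\{2,4,\dots,4q\}$. Their sum is at most $3q^2+q$. Put
\[
b_{q+1}=n-\sum_{i=1}^qb_i-\lfloor q^2/4\rfloor .
\]
For large $n$ we have $b_{q+1}\ge n-4q^2\ge(1-4\varepsilon/9)n\ge 4q+2$. By Proposition \ref{tower}, $\cS(b_1,\dots,b_{q+1})$ is dense in a rational, generically reduced, generically fine component $R$ of $\cR(e,n,m')$, with
\[
m'\ge b_{q+1}^2\ge(1-8\varepsilon/9)n^2>m .
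\]
Apply Theorem \ref{assembly} with $C=\emptyset$ and $s=(m'-m)/2\ge1$. We obtain a rational, generically reduced component of $\cM(e,n,m)$ whose generic sheaf $E$ has 0-dimensional singularities. The sheaf $E^{\vee\vee}$ determines the sequence $b$. So there are $\binom{2q}{q}\ge4^q/(2q+1)$ such components, and this exceeds $2^{\sqrt{\varepsilon n}/2}$ for large $n$.
\end{proof}

\end{document}
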